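# The Berezin star product of a symplectic manifold: an explicit formula and its growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu expressed the Berezin star product of a Kähler manifold as a sum over directed graphs. We extend this to every symplectic manifold, and to symbols with values in the endomorphisms of any Hermitian vector bundle. The coefficient of a graph is an explicit universal integer divided by the number of its automorphisms. For holomorphic bundles over Kähler manifolds we obtain determinant formulas, of which Xu's is the untwisted case. For real-analytic data we prove that the $k$-th coefficient is bounded by $C^{k+1}k!$, without assuming that the almost complex structure is integrable.

## 1. Introduction

Xu [X1, Theorem 1.1] proved that the Berezin star product of a Kähler manifold is

$$f\star g=\sum_\Gamma \frac{\det(A_\Gamma-\mathbf 1)}{|\operatorname{Aut}\Gamma|}\,D_\Gamma(f,g).\tag{1}$$

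The sum is over strongly connected pointed digraphs. The matrix $A_\Gamma$ is the adjacency matrix of the ordinary vertices, and $D_\Gamma$ is a contraction of derivatives of $f$, $g$ and the metric, times a power of $h$.

### Previous results

The strongest related results I know are the following.

* **Kähler manifolds.** Building on Reshetikhin and Takhtajan [RT], Gammelgaard [Ga] gave a graph formula for every star product with separation of variables; see also [K1]. Xu gave formulas for the scalar Bergman kernel and for further star products [X2, X3, X4].
* **Vector bundles.** Karabegov [K2] extended Gammelgaard's formula to a product with separation of variables on an endomorphism bundle. For the twisted Bergman kernel and the kernels of products of Toeplitz operators there are algorithms, and Ma and Marinescu [MM2] computed terms up to order $h^2$.
* **Symplectic manifolds.** Fedosov's construction [Fe] and its almost Kähler version [KS] are recursive. Kontsevich's formula [Ko] is explicit on $\mathbb R^d$ but needs a separate globalization. Toeplitz quantization exists on compact prequantized symplectic manifolds [BG, MM1, C1], and the first-order term of the product has been computed [Io].
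* **Growth.** Bounds of the form $C^{k+1}k!$ for Bergman kernels and Toeplitz symbols are known on analytic Kähler manifolds [RSV, De, C2].

### What is new

* **Theorem A** gives an all-orders graph formula for the Berezin product on any symplectic manifold, with any twisting bundle.
* **Theorem B** gives determinant formulas on a Kähler manifold with a holomorphic bundle of any rank. They cover this product, the Bergman kernel, and products of any number of Toeplitz operators.
* **Theorem C** proves the factorial bound in the non-integrable case.

In the non-integrable case the underlying operator quantization is that of Charles [C1]. I do not claim formulas for the spin$^c$ or Bochner Laplacian quantizations. Theorem C concerns coefficients, not operator remainders.

The rescaled Gaussian calculus of §3 follows [MM1, C1], and the series for the projector is a form of Kato's [Kat]. Evaluating order polynomials at negative integers, and reading them on polyhedra, goes back to Stanley [St].

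## 2. Statements

### 2.1 The Berezin product

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Fix a compatible almost complex structure $J$, with Riemannian distance $d$ and volume $dv=\omega^n/n!$. Let $F\to M$ be a Hermitian vector bundle.

A *model kernel* is an expression, defined near the diagonal, of the form

$$E(x,y)=(2\pi h)^{-n}e^{\phi(x,y)/h}a(x,y),\qquad \phi(x,y)=-\tfrac14d(x,y)^2+i\int_y^x\theta+r(x,y).$$

Here $\theta$ is a local primitive of $\omega$, integrated along the short geodesic. The smooth function $r$ is $O(d^3)$ and satisfies $r(y,x)=\overline{r(x,y)}$. The smooth amplitude $a(x,y)\in\operatorname{Hom}(F_y,F_x)$ satisfies $a(x,x)=1$ and $a(y,x)=a(x,y)^*$. The simplest example has $r=0$, with $a$ the parallel transport of a unitary connection.

**The canonical kernel.** A unitary connection on $F$ also determines a second example. Complexify all Taylor series at $x$. By the formal inverse function theorem, a formal point $y$ near $x$ can be written uniquely as

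$$y=\exp_{x'}\xi',\qquad x'=\exp_x\xi,\qquad \xi\in T^{0,1}_x,\quad \xi'\in T^{1,0}_{x'}.$$

Define the Taylor series of $\phi(x,\cdot)$ and $a(x,\cdot)$ to be $i\int\theta$ and the parallel transport along the broken geodesic $y\to x'\to x$. The 2-jet of $\phi$ is the flat one, so $r=O(d^3)$. Realize these jets by Borel's lemma, and replace $r$ and $a$ by their Hermitian parts.

Suppose $M$ is Kähler with $\omega=i\partial\bar\partial\Phi$, and $F$ is holomorphic with metric matrix $H$ and Chern connection $d+H^{-1}\partial H$. The two geodesics then move only $z$ and only $\bar z$ respectively, so $x'=(x,\bar y)$. Taking $i\theta=\frac12(\partial-\bar\partial)\Phi$, we obtain

$$\phi=\Phi(x,\bar y)-\tfrac12\Phi(x)-\tfrac12\Phi(y),\qquad a=H(x,\bar y)^{-1}H(y)\tag{2}$$

to infinite order along the diagonal. These jets are already Hermitian.

**The product.** Fix any model kernel. For $m\ge1$ and sections $f_1,\dots,f_l$ of $\operatorname{End}F$, let $I^{(m)}_l(f_1,\dots,f_l)(x)$ be the asymptotic expansion in $h$ of

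$$(2\pi h)^n\,(E^mf_1E^m\cdots f_lE^m)(x,x).$$

Kernels are composed by integrating against $dv$ near $x$. The chain of points is closed, so the result does not depend on $\theta$.

By Lemma 2 below, each coefficient is a polynomial in $m$ for large $m$. Let $I_l$ be the value at $m=0$, and put $B=I_0$. The leading term of $I_l$ is $f_1\cdots f_l$, so we may define

$$f\star g=I_2\big(I_1^{-1}(fB),\,I_1^{-1}(gB)\big)\,B^{-1}=\sum_{k\ge0}h^kC_k(f,g).\tag{3}$$

Theorem A(ii) shows that this is the product of Berezin's covariant symbols.

### 2.2 Graphs and weights

Fix $x_0\in M$ and a frame of $F$. Choose smooth coordinates $z\in\mathbb C^n$ centred at $x_0$ such that, at $x_0$, $J$ is standard and $\omega=i\sum dz_j\wedge d\bar z_j$. Choose $\theta=\theta_0+O(|z|^2)$, where $\theta_0=\frac i2(z\,d\bar z-\bar z\,dz)$. Write $dv=2^n\rho\,d\lambda$ with $\lambda$ Lebesgue measure, so that $\rho(0)=1$. Put

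$$\phi_0=x\cdot\bar y-\tfrac12|x|^2-\tfrac12|y|^2,\qquad V(x,y)=\frac{\phi-\phi_0}{h}+\log\rho(y).$$

The function $\phi-\phi_0$ vanishes to third order at $(0,0)$.

A *graph* has three kinds of vertices:

* *scalar vertices*, labelled by $V(x,y)$;
* *bundle vertices*, labelled by $a(x,y)-1$;
* two *marked vertices*, labelled by $f$ and $g$.

The bundle and marked vertices are called *matrix vertices*. They are linearly ordered, with $f$ before $g$.

Each argument of a label is a *port*. Thus an unmarked vertex has a left and a right port, and a marked vertex has one port. Directed edges join ports, and loops and multiple edges are allowed. Automorphisms permute scalar vertices and edges, respecting ports.

To define $D_\Gamma(f,g)$, give each port its own variable and multiply the labels, keeping the matrices in order. For each edge apply $h\,\bar\partial_{\rm tail}\cdot\partial_{\rm head}$. Then set all variables to $0$.

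**Words.** A *run* is a nonempty string of identical letters, called *links*. Each $R$ below stands for a run, and different runs may have different lengths. Put

$$U_f^0=[_f\,R\,],\qquad U_f^j=[\,R\;U_f^{j-1}\,R\,],$$

and likewise for $g$. A *word of depth* $\nu\ge0$ is

$$X=[\,R\;U_f^\nu\;R\;U_g^\nu\;R\,]\ \underbrace{[R]\cdots[R]}_{\nu}.$$

For $1\le j\le\nu$, *level* $j$ consists of the outer brackets of $U^j_f$ and $U^j_g$ and the $j$-th trailing bracket, together with their five runs.

Consider the gaps between consecutive symbols that lie inside some bracket. Identify the two gaps just inside each matching pair of brackets, and call the result the *base* of that bracket. The bases and the remaining gaps are the *sites*. Each link has a left site and a right site. Write

$$s\prec s'$$

if $s$ and $s'$ lie in the same outermost bracket and the last occurrence of $s$ is no later than the first occurrence of $s'$.

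**Placements.** A *placement* of $\Gamma$ in $X$ sends each unmarked vertex to a link, and its two ports to the left and right sites of that link. The ports of $f$ and $g$ go to the bases of $[_f$ and $[_g$. The matrix vertices must appear strictly in their given order, with $f$ and $g$ read at the symbols $[_f$ and $[_g$.

A placement is *admissible* if tail $\prec$ head for every edge. It is *reduced* if every level contains a vertex, every run contains an empty link, and no two empty links are adjacent. Let $o_R$ and $\eta_R$ be the numbers of occupied and empty links in the run $R$. Define

$$w(\Gamma)=\sum_{X}\ \sum_{\substack{\text{reduced admissible}\\ \text{placements in }X}}(-1)^{\operatorname{depth}X}\prod_{R}\binom{-o_R-1}{\eta_R-1}.\tag{4}$$

This is a finite sum of integers, and it depends only on $\Gamma$.

> **Theorem A.** Let $E$ be any model kernel on any symplectic manifold.
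>
> (i) The product (3) is associative and bidifferential, with unit $1$ and $C_0(f,g)=fg$. For scalar functions, $C_1(f,g)(x_0)=\bar\partial f\cdot\partial g$.
>
> (ii) Suppose $M$ is compact with prequantum bundle $L$, and let $h=1/p$. Let $E$, cut off near the diagonal, act on sections of $L^p\otimes F$. Let $\Pi_p$ be its spectral projector for $(\frac12,\infty)$, and put $T_f=\Pi_pf\Pi_p$. Then $I_l$ is the expansion of $(2\pi h)^n(\Pi_pf_1\Pi_p\cdots f_l\Pi_p)(x,x)$. The covariant symbols $\sigma(T)=T(x,x)\Pi_p(x,x)^{-1}$ satisfy $\sigma(T_fT_g)\sim\sigma(T_f)\star\sigma(T_g)$.
>
> (iii) For every choice of coordinates, frame and $\theta$ as above,
> $$(f\star g)(x_0)=\sum_\Gamma\frac{w(\Gamma)}{|\operatorname{Aut}\Gamma|}\,D_\Gamma(f,g).\tag{5}$$
> Only graphs with at most $2k$ unmarked vertices and at most $3k$ edges contribute to $C_k$.

There is a shorter description of the weights. Let $X_{m,\nu}$ be the word of depth $\nu$ whose runs all have length $m$. Let $\Omega_\Gamma(m,\nu)$ be the number of admissible placements of $\Gamma$ in it. By Lemma 3 this is a polynomial for large $m$, and

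$$w(\Gamma)=\Omega_\Gamma(0,-1).$$

For example, take one scalar vertex $v$.

* The edges $f\to v_{\rm right}\to g$ give $\Omega=\nu(m-1)+m+\nu m$, so $w=1$.
* The edges $f\to v_{\rm right}$ and $g\to v_{\rm left}$ give $\Omega=\nu m+m-1$, so $w=-1$.

The second graph is not strongly connected, even after $f$ and $g$ are merged, so it has no counterpart in (1).

### 2.3 Kähler manifolds with a holomorphic bundle

Let $M$ be Kähler, let $F$ be holomorphic, and let $E$ be the canonical kernel. Choose holomorphic coordinates, a potential and a holomorphic frame with

$$\Phi=|z|^2+\Psi,\qquad \Psi=O(|z|^3),\qquad H(0)=1.$$

A *plain graph* is a graph in which every vertex has one port. Its scalar vertices are labelled by $\Psi/h$ and its bundle vertices by $H-1$. We define $D_\Gamma$ as before. Let $A_\Gamma$ be the adjacency matrix of the scalar vertices. Paths are directed, and components are taken in the undirected sense.

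> **Theorem B.**
>
> (i) Consider plain graphs with $l\ge0$ marked vertices, labelled in order by $Hf_1,\dots,Hf_l$. Then
> $$I_l(f_1,\dots,f_l)(x_0)=\sum_\Gamma(-1)^{b+c}\,\frac{\det(A_\Gamma-\mathbf 1)}{|\operatorname{Aut}\Gamma|}\,D_\Gamma .$$
> Here $b$ counts bundle vertices and $c$ counts components without a matrix vertex. The sum is over the graphs such that:
>
> * these $c$ components are strongly connected;
> * every other scalar vertex has a path from a matrix vertex and a path to a matrix vertex;
> * no matrix vertex has a path to an earlier one.
>
> (ii) Consider plain graphs with matrix vertices $f,v_1,\dots,v_b,g,v_{b+1},\dots,v_{b+b'}$, in which no edge enters $f$ or leaves $g$. Then
> $$(f\star g)(x_0)=\sum_\Gamma(-1)^{b'+\max(b-1,0)}\,\frac{\det(A_\Gamma-\mathbf 1)}{|\operatorname{Aut}\Gamma|}\,D_\Gamma(f,g).$$
> To describe the range of the sum, merge $f$ and $g$ into one vertex $\bullet$. Call the vertices $v_1<\dots<v_b<\bullet<v_{b+1}<\dots<v_{b+b'}$ *pinned*. The conditions are:
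>
> * (a) every scalar vertex has a path from a pinned vertex and a path to a pinned vertex;
> * (b) no pinned vertex has a path to an earlier one, except that for $b\ge1$ there must be a path from $\bullet$ to $v_b$;
> * (c) for each $b<i\le b+b'$, some component contains both a pinned vertex $\ge v_i$ and a pinned vertex $<v_i$.
>
> (iii) If $M$ is compact and prequantized, the conclusions of Theorem A(ii) also hold for the Bergman projector onto $H^0(M,L^p\otimes F)$.

If $H=1$, only graphs without bundle vertices contribute. Conditions (b) and (c) are then empty, and (a) says that the merged graph is strongly connected. In normal coordinates only stable graphs survive. Thus **Theorem B(ii) with $H=1$ is Xu's theorem**, with all arrows reversed.

The case $l=0$ of (i) gives every coefficient of the twisted Bergman kernel. For example, on a flat base and in a normal frame,

$$B=1-hH_{i\bar i}+h^2\big(H_{i\bar i}H_{j\bar j}-\tfrac12H_{i\bar ij\bar j}\big)+\cdots.$$

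In terms of the curvature $\Theta_{i\bar j}=-\bar\partial_j(H^{-1}\partial_iH)$, the coefficient of $h^2$ is $\frac12(\Theta_{i\bar i;j\bar j}+\Theta_{i\bar i}\Theta_{j\bar j}-\Theta_{i\bar j}\Theta_{j\bar i})$. This agrees with [MM2].

### 2.4 Growth

> **Theorem C.** Suppose $M,\omega,J,F,r,a$ are real analytic. Let $\mathcal U$ be a neighbourhood of $x_0$ in a complexification of $M$. There are a smaller complex neighbourhood $\mathcal U'$ and a constant $C$ such that, for all $k$ and all bounded holomorphic $f,g$ on $\mathcal U$, the section $C_k(f,g)$ extends holomorphically to $\mathcal U'$ and
> $$\sup_{\mathcal U'}|C_k(f,g)|\le C^{k+1}\,k!\,\sup_{\mathcal U}|f|\,\sup_{\mathcal U}|g|.$$
> The analogous bound holds for the coefficients of each $I_l$, and in particular for those of $B$.

The factorial cannot be lowered. On $\mathbb C$, the functions $f=(1-\bar z)^{-1}$ and $g=(1-z)^{-1}$ give $C_k(f,g)(0)=k!$.

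Every analytic symplectic manifold has an analytic compatible $J$, obtained by polar decomposition from an analytic metric. Taking $F=\mathbb C$, $r=0$ and $a=1$, we see that every such manifold carries an explicit star product satisfying these bounds.

## 3. Formal kernels

### 3.1 The algebra

Give coordinates degree $1$ and $h$ degree $2$. Let $\mathcal O$ be the space of series $\sum_{j\ge0}u_j$, where $u_j$ is a matrix-valued polynomial in $z,\bar z,h^{\pm1}$ that is homogeneous of degree $j$. Define $\mathcal A$ in the same way with two points $x,y$. Give $\mathcal A$ the product

$$(KK')(x,y)=e^{h\bar\partial_\zeta\cdot\partial_\zeta}\big(K(x,\zeta)K'(\zeta,y)\big)\Big|_{\zeta=x,\ \bar\zeta=\bar y}.\tag{6}$$

This product preserves degree. We have

$$\phi_0(x,\zeta)+\phi_0(\zeta,y)-\phi_0(x,y)=-(\zeta-x)\cdot(\bar\zeta-\bar y).$$

So for polynomials, (6) is the composition law of the integral kernels $(\pi h)^{-n}e^{\phi_0/h}K$. In particular it is associative.

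An element $u\in\mathcal O$ acts on $\mathcal A$ by $u(x)$ on the left and by $u(y)$ on the right, and $(Ku)K'=K(uK')$. Put $\delta K(z)=K(z,z)$.

Induction on $q$ and the chain rule give

$$(K_1\cdots K_q)(x,y)=\exp\Big(h\sum_{1\le i\le j<q}\bar\partial_i\cdot\partial_j\Big)\prod_{i=1}^qK_i(z_{i-1},z_i).\tag{7}$$

Here $z_0=x$ and $z_q=y$. After differentiating, one sets $z_i=x$ and $\bar z_i=\bar y$ for $0<i<q$.

Let $P\in\mathcal A$ be the constant kernel $1$. By (6), $PK$ is independent of $\bar x$, and $PK=K$ if $K$ is independent of $\bar x$. The same holds for $KP$ and the variable $y$. Hence $P^2=P$, and $P\mathcal AP$ consists of the series in $x,\bar y,h^{\pm1}$. Therefore

$$\delta:P\mathcal AP\to\mathcal O\ \text{ is bijective, with inverse }\ u\mapsto\hat u=u(x,\bar y).\tag{8}$$

**Lemma 1.** Let $E_i=(2\pi h)^{-n}e^{\phi/h}a_i$ with smooth amplitudes $a_i$. Then $(2\pi h)^n(E_1\cdots E_q)(x,x)$ has a locally uniform expansion in powers of $h$. Its coefficients are smooth multidifferential expressions in the $a_i$. The Taylor series of this expansion at $x_0$ is $\rho^{-1}\delta(K_1\cdots K_q)$, where $K_i=e^Va_i\in\mathcal A$.

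*Proof.* Consider the phase $\sum\phi(y_{i-1},y_i)$ with $y_0=y_q=x$. It vanishes together with its differential when all $y_i=x$, and its real part is at most $-c\sum d(y_i,x)^2$. The expansion therefore follows from Laplace's method [Hö, Theorem 7.7.5].

Now put $x=\sqrt h\,\xi$ and $y_i=\sqrt h\,\xi_i$, with $\xi$ fixed. The region where some $|\xi_i|>h^{-1/10}$ contributes $O(h^\infty)$. On the remaining region write

$$E_i\,dv(y)=(\pi h)^{-n}e^{\phi_0/h}e^Va_i\,d\lambda(y),$$

and expand $e^Va_i$ in powers of $\sqrt h$. The remainders are bounded by powers of $\sqrt h$ times polynomials in the $\xi_i$, so we may integrate term by term against the Gaussian.

The result is $\rho^{-1}\delta(K_1\cdots K_q)$ evaluated at $\sqrt h\,\xi$. The factor $\rho^{-1}$ appears because the last point is not integrated. Comparing the coefficients of $h^{j/2}$ in the two expansions identifies the components of degree $j$. ∎

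Put $\mathcal E=e^Va=P+W$. All terms of $W$ have positive degree.

**Lemma 2.** For $m>j$, the degree $j$ component of $\mathcal E^m$ is a polynomial in $m$ of degree at most $j$. Let $\Pi$ be the value at $m=0$. Then $\Pi^2=\Pi$, and the degree zero part of $\Pi$ is $P$.

For $m>2k$, the coefficient of $h^k$ in $I_l^{(m)}$ is a polynomial in $m$ of degree at most $2k$. The operator $I_l$ is multidifferential, and its Taylor series at $x_0$ is

$$\rho^{-1}\delta(\Pi f_1\Pi\cdots f_l\Pi).\tag{9}$$

*Proof.* Expand $(P+W)^m$ and shorten each string of $P$'s to a single $P$. Consider a resulting word with $o<m$ letters $W$ and $\eta$ letters $P$. It has $1\le\eta\le o+1$, and it occurs $\binom{m-o-1}{\eta-1}$ times. Only words with $o\le j$ contribute in degree $j$. This proves polynomiality. Evaluating $\mathcal E^m\mathcal E^m=\mathcal E^{2m}$ at $m=0$ gives $\Pi^2=\Pi$.

The remaining assertions follow from Lemma 1, applied at every point. By Lagrange interpolation, each coefficient of $I_l$ is a fixed linear combination of the corresponding coefficients of finitely many $I^{(m)}_l$. ∎

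### 3.2 Proof of Theorem A(i)

The map $\delta$ is injective on $\Pi\mathcal A\Pi$. Indeed, the lowest component of a nonzero $K=\Pi K\Pi$ lies in $P\mathcal AP$, and (8) applies to it.

Put $K_f=\Pi\,I_1^{-1}(fB)\,\Pi$. By (9) and (3),

$$\delta K_f=f\,\delta\Pi,\qquad\delta(K_fK_g)=(f\star g)\,\delta\Pi.\tag{10}$$

Injectivity gives $K_fK_g=K_{f\star g}$ and $K_1=\Pi$. The kernel $K_f$ determines the Taylor series of $f$ at $x_0$, and $x_0$ is arbitrary. So $\star$ is associative with unit $1$. By (3) it is bidifferential and $C_0(f,g)=fg$. We compute $C_1$ at the end of §4.

### 3.3 Proof of Theorem A(ii)

We use one result of Charles [C1, Theorem 1.1 and the construction following Remark 1.2]: the spectrum of the self-adjoint operator $E$ lies within $O(h^{1/2})$ of $\{0,1\}$.

Fix integers $m>j\ge1$. By the spectral theorem,

$$E^m=\sum_{i=0}^j\binom mi\Pi_p(E-1)^i+EYE,\qquad\|Y\|=O(h^{(j-1)/2}).$$

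Each term of the sum also has the form $EY'E$, with $Y'$ uniformly bounded. Since $\int|E(x,y)|^2dv(y)=O(h^{-n})$, we have $|(EYE)(x,x)|\le Ch^{-n}\|Y\|$ for every bounded $Y$. Hence

$$(2\pi h)^n(E^mf_1\cdots f_lE^m)(x,x)=q_h(m)+O(h^{(j-1)/2}).$$

Here $q_h$ is a polynomial of degree at most $(l+1)j$, and

$$q_h(0)=(2\pi h)^n(\Pi_pf_1\cdots f_l\Pi_p)(x,x).$$

Interpolate at $(l+1)j+1$ fixed integers $m>j$ and apply Lemma 2. This shows that $q_h(0)$ agrees with $I_l$ up to $O(h^{(j-1)/2})$. As $j$ is arbitrary, the first claim follows.

In particular $\sigma(T_f)\sim I_1(f)B^{-1}$ and $\sigma(T_fT_g)\sim I_2(f,g)B^{-1}$. The second claim is now (3). ∎

## 4. Proof of the graph formula

Write $N$ for the number of unmarked vertices of a graph.

**Lemma 3.** For $m>N$ and $\nu\ge0$,

$$\Omega_\Gamma(m,\nu)=\sum_X\ \sum_{\substack{\text{reduced admissible}\\\text{placements in }X}}\binom{\nu}{\operatorname{depth}X}\prod_R\binom{m-o_R-1}{\eta_R-1}.$$

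The value of this polynomial at $(0,-1)$ is $w(\Gamma)$.

*Proof.* Start from a placement in $X_{m,\nu}$. Delete the levels containing no vertex, and shorten each maximal string of empty links to one link. Since $m>N$, the result is reduced.

These operations preserve the order of the matrix vertices. They also preserve $\prec$ on the sites that carry ports, and hence admissibility.

To reverse them, choose the occupied levels among the $\nu$ levels. Then, in each run, split the $m-o_R$ empty links into $\eta_R$ nonempty strings. This gives the stated factors. ∎

Define $S,S_m:\mathcal O\to\mathcal O$ by

$$Su=\delta(\Pi\hat u\Pi),\qquad S_mu=\delta(\mathcal E^m\hat u\,\mathcal E^m).$$

By (8), both $S-1$ and $S_m-1$ raise degree. Put $u_f=S^{-1}(f\,\delta\Pi)$. Then $K_f=\Pi\hat u_f\Pi$, since both sides lie in $\Pi\mathcal A\Pi$ and have the same diagonal. By (10),

$$f\star g=\delta(\Pi\hat u_f\Pi\hat u_g\Pi)\,(\delta\Pi)^{-1}.\tag{11}$$

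For $m\ge1$ and $\nu\ge0$, put $u'_f=S_m^\nu(f\,\delta\mathcal E^m)$ and

$$Z_{m,\nu}=\delta(\mathcal E^m\hat u'_f\,\mathcal E^m\hat u'_g\,\mathcal E^m)\,(\delta\mathcal E^m)^\nu .$$

Expand $S_m^\nu=\sum_j\binom\nu j(S_m-1)^j$, and treat $(\delta\mathcal E^m)^\nu$ in the same way. By Lemma 2, each component of $Z_{m,\nu}$ is a polynomial in $(m,\nu)$ for large $m$. By (11), its value at $(0,-1)$ is the corresponding component of $f\star g$.

**Lemma 4.** Give each site $s$ of $X_{m,\nu}$ a variable $z_s$. Multiply, in the order of the word, a factor $\mathcal E(z_{\rm left},z_{\rm right})$ for each link and the factors $f$ and $g$ at their bases. Then $Z_{m,\nu}(0)$ is obtained by applying

$$\exp\Big(h\sum_{s\prec s'}\bar\partial_s\cdot\partial_{s'}\Big)\tag{12}$$

and setting all variables to $0$.

*Proof.* Each bracket corresponds to one application of $\delta$ in $Z_{m,\nu}$. We claim that the element of $\mathcal O$ defined by a bracket is given by the stated rule, with all its variables finally set to $z$. For an innermost bracket this is (7).

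In general, apply (7) to the bracket, treating each bracket directly inside it as a single factor $\hat u(z_{i-1},z_i)=u(z_{i-1},\bar z_i)$. By induction, $u$ is given by the rule. Its variables are now set to $z_s=z_{i-1}$ and $\bar z_s=\bar z_i$. By the chain rule, the derivatives in (7) are replaced as follows:

$$\partial_{i-1}\mapsto\partial_{i-1}+\sum_s\partial_s,\qquad\bar\partial_i\mapsto\bar\partial_i+\sum_s\bar\partial_s,$$

where $s$ runs over the sites of the inner bracket.

The resulting terms are the $\bar\partial_s\cdot\partial_{s'}$ with $s\prec s'$ for which $s$ and $s'$ do not lie in a common inner bracket. Each occurs once. The other pairs are supplied by the induction hypothesis. This proves the claim.

Finally, the outermost brackets are multiplied pointwise, so no term joins two of them. ∎

At each link write $\mathcal E=e^V(1+(a-1))$, and use

$$\prod_{\rm links}e^V=\sum_{N_0\ge0}\frac1{N_0!}\Big(\sum_{\rm links}V\Big)^{N_0}.$$

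This gives a sum over placements of $N_0$ numbered scalar vertices and of ordered matrix vertices. In (12), a derivative at a site is the sum of the derivatives at the ports placed there. Expanding the exponential therefore produces every admissible multiset of edges, divided by the factorials of the edge multiplicities. By the orbit–stabilizer theorem,

$$Z_{m,\nu}(0)=\sum_\Gamma\frac{\Omega_\Gamma(m,\nu)}{|\operatorname{Aut}\Gamma|}D_\Gamma(f,g).\tag{13}$$

In a term of order $h^k$, the degrees of the Taylor terms at the vertices add up to $2k$. An unmarked vertex has degree $j\ge1$ and valence at most $j+2\le3j$. The valence of a marked vertex equals its degree. So $N\le2k$, and there are at most $3k$ edges.

Each order of (13) is thus a finite identity between polynomials in $(m,\nu)$. Evaluating at $(0,-1)$ proves (5).

It remains to compute $C_1$ for scalar functions. Since $1$ is the unit, we may assume $f(x_0)=g(x_0)=0$. At order $h$ there is then no unmarked vertex, and there is a single edge between $f$ and $g$. The edge $f\to g$ has weight $1$ and the edge $g\to f$ has weight $0$. This completes the proof of Theorem A. ∎

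## 5. Proof of Theorem B

### 5.1 The projector

In the Kähler case $\rho=\det(\delta_{ij}+\Psi_{i\bar j})$. Put

$$\mu=e^{-\Psi/h}\rho H,\qquad\gamma=e^{\Psi/h}H^{-1},\qquad G=P\mu P.$$

By (2), $\mathcal E=e^{-\Psi/2h}(\hat\gamma\mu)e^{\Psi/2h}$. Conjugation by a scalar function preserves products and $\delta$, and it commutes with the action of $\mathcal O$. We may therefore take $\mathcal E=\hat\gamma\mu$.

In the algebra $P\mathcal AP$, whose unit is $P$, we have

$$G^{-1}=\sum_{j\ge0}(-1)^jP\big((\mu-1)P\big)^j.\tag{14}$$

Since $\mathcal E^m=(\hat\gamma G)^{m-1}\hat\gamma\mu$, evaluation at $m=0$ gives $\Pi=G^{-1}\mu$.

Write $G^{-1}=\hat\kappa$. Every kernel $\hat u\mu$ satisfies $\Pi(\hat u\mu)\Pi=\hat u\mu$, so (10) gives $K_f=\widehat{f\kappa}\,\mu$. As $\mu(0)=1$, we obtain

$$I_l(x_0)=\big(G^{-1}\mu f_1G^{-1}\cdots\mu f_lG^{-1}\big)(0,0),\tag{15}$$

$$\big((f\star g)B\big)(x_0)=e^{h\bar\partial_\zeta\cdot\partial_\zeta}\Big((f\kappa)(0,\bar\zeta)\;\mu(\zeta,\bar\zeta)\;(g\kappa)(\zeta,0)\Big)\Big|_{\zeta=0}.\tag{16}$$

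*Proof of (iii).* We use the following description of the Bergman kernel [BBS; C1, Remark 1.2]. It is $O(h^\infty)$ away from the diagonal. Near the diagonal it has the form $(2\pi h)^{-n}e^{\phi/h}\beta(x,y;h)H(y)+O(h^\infty)$. Here $\beta\sim\sum h^j\beta_j$, each $\beta_j$ is almost holomorphic in $(x,\bar y)$, and $\beta_0(x,x)=H(x)^{-1}$.

Lemma 1 applies term by term. After the conjugation above, the formal kernel is $\hat\gamma'\mu$, where $\gamma'$ has degree zero part $1$. The reproducing property on the diagonal and (8) give $\hat\gamma'G\hat\gamma'=\hat\gamma'$. Hence $\hat\gamma'=G^{-1}$, and the formal kernel is $\Pi$. Lemma 1 and (9) finish the proof. ∎

### 5.2 The determinant

Let $\mathsf D$ be the $N_0\times N_0$ matrix of commuting operators $\mathsf D_{vv'}=h\,\bar\partial_v\cdot\partial_{v'}$. Expand $\rho$ in principal minors of $(\Psi_{i\bar j})$ and multiply by the series for $e^{-\Psi/h}$. This gives

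$$e^{-\Psi/h}\rho=\sum_{N_0\ge0}\frac1{N_0!}\det(\mathsf D-\mathbf 1)\prod_{v=1}^{N_0}\frac{\Psi(z_v)}h\ \Big|_{z_v=z}.$$

A determinant has degree at most one in each entry, and $xe^x=\sum_j jx^j/j!$. Therefore

$$\det(\mathsf D-\mathbf 1)\exp\Big(\sum_{v,v'}\mathsf D_{vv'}\Big)=\sum_A\det(A-\mathbf 1)\prod_{v,v'}\frac{\mathsf D_{vv'}^{A_{vv'}}}{A_{vv'}!},\tag{17}$$

where $A$ runs over matrices of nonnegative integers.

Insert (14) into (15) and apply (7). Call each factor $\mu-1$ or $\mu f_i$ a *layer*.

* A layer $\mu-1$ carries a sign $-1$ and a nonempty set of unmarked vertices, at most one of which is a bundle vertex.
* A layer $\mu f_i$ carries the $i$-th marked vertex and any number of scalar vertices.

Edges may go from a layer to itself or to a later layer. Hence $A_\Gamma$ is block triangular, and the factors that (17) provides for the layers multiply to $\det(A_\Gamma-\mathbf 1)$.

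The coefficient of $D_\Gamma$ in (15) is therefore $\det(A_\Gamma-\mathbf 1)/|\operatorname{Aut}\Gamma|$ times the signed number of ways to arrange $\Gamma$ in layers.

### 5.3 An Euler characteristic

Let $\chi$ be the compactly supported Euler characteristic of polyhedral sets [Dr, Chapter 4]. We use the following standard properties.

* It is additive, and equals $(-1)^j$ on a relatively open convex cell of dimension $j$.
* If all fibres of a projection have the same $\chi$, then $\chi(\text{total space})=\chi(\text{base})\,\chi(\text{fibre})$.
* A nonempty closed polyhedron containing no line has $\chi=1$ if it is bounded. Otherwise it is homeomorphic to a closed half-space and has $\chi=0$.

**Lemma 5.** In a finite digraph, call some vertices pinned and prescribe real values on them. Let $Y$ be the set of extensions $t$ to all vertices that are nondecreasing along edges. Suppose $c$ components contain no pinned vertex. Then $\chi(Y)=(-1)^c$ if the following three conditions hold, and $\chi(Y)=0$ otherwise.

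1. The prescribed values are nondecreasing along paths.
2. These $c$ components are strongly connected.
3. Every other unpinned vertex has a path from a pinned vertex and a path to a pinned vertex.

*Proof.* Condition 1 is necessary for $Y\ne\emptyset$. It is also sufficient: let $t(v)$ be the largest value prescribed on $v$ or an ancestor of $v$, or a very negative constant if there is none. Assume condition 1. Then $Y$ is a product of nonempty closed polyhedra, one for each component.

For a component with no pinned vertex, the factor is $\mathbb R$ times a closed cone containing no line. The cone is a point exactly when the component is strongly connected. So the factor contributes $-1$ in that case and $0$ otherwise.

For a component with a pinned vertex, the factor contains no line. It is bounded if condition 3 holds. If an unpinned vertex $v$ has no pinned descendant, raising $t$ on $v$ and its descendants gives a ray. The case of ancestors is symmetric. ∎

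*Proof of (i).* Give the layer $\mu f_i$ the time $i$. Give the other layers arbitrary real times, so that time increases strictly from layer to layer. Each arrangement in layers then corresponds to an open cell of time functions, and its sign is $\chi$ of that cell.

These cells partition the set of functions $t$ on the vertices that are nondecreasing along edges, strictly increasing on the matrix vertices, and equal to $i$ on the $i$-th marked vertex. The signed number of arrangements is $\chi$ of this set.

Project to the times of the bundle vertices. The base is an open cell of dimension $b$, and Lemma 5 computes $\chi$ of the fibres. This gives (i). ∎

*Proof of (ii).* Expand (16) in the same way. Give negative times to the layers of the left factor $\kappa$, and positive times to those of the right factor $\kappa$. Give time $0$ to $f$, to $g$, and to the middle layer $\mu$, which may be empty.

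By (7) and the chain rule, the allowed edges are those that do not enter $f$, do not leave $g$, and do not decrease time. The order of the matrices requires

$$t(v_1)<\dots<t(v_b)\le t(\bullet)=0<t(v_{b+1})<\dots<t(v_{b+b'}).$$

If $b=0$, this base is one open cell of dimension $b'$.

If $b\ge1$, the base is the union of two cells. The cell $t(v_b)<0$ has dimension $b+b'$, and the cell $t(v_b)=0$ has dimension $b+b'-1$. On the first, condition 1 of Lemma 5 forbids all backward paths between pinned vertices. On the second, it allows those from $\bullet$ to $v_b$ and no others. The two contributions cancel unless such a path exists.

Hence $(f\star g)B$ is the sum of

$$(-1)^{b'+\max(b-1,0)+c}\,\frac{\det(A_\Gamma-\mathbf 1)}{|\operatorname{Aut}\Gamma|}D_\Gamma(f,g)\tag{18}$$

over the graphs whose merged graph satisfies (b) and conditions 2 and 3 of Lemma 5.

For such a graph, take the longest final segment of $v_{b+1},\dots,v_{b+b'}$, possibly empty, that shares no component with an earlier pinned vertex. Let $\Gamma''$ consist of the components meeting this segment and the components with no pinned vertex. Let $\Gamma'$ be the rest.

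Then $\Gamma'$ satisfies (a)–(c), and $\Gamma''$ is one of the graphs for $B$ in part (i). Every such pair arises exactly once. The term (18) is the product of the term of $\Gamma'$ in (ii) and the term of $\Gamma''$ in (i), in this order. Cancelling $B$ on the right proves (ii). ∎

## 6. Proof of Theorem C

In Darboux coordinates each scalar vertex carries at least two factors $y-x$ or $\bar y-\bar x$. These factors confine the vertex to a bounded number of positions once a suitable neighbour is placed. Any remaining freedom comes from disjoint cycles, and graphs with many disjoint cycles are rare.

### 6.1 Pairings

Take an analytic Darboux chart. For each base point in it, choose affine coordinates $z$ as in §2.2, depending analytically on the base point, and take $\theta=\theta_0$. Then $\rho=1$ and $V=\psi/h$, where $\psi=\phi-\phi_0$. The function $\psi$ vanishes to third order at the origin, and *to second order along the diagonal*.

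Expand the labels into monomials in the components of

$$x,\qquad\bar x,\qquad y-x,\qquad\bar y-\bar x.$$

Call each linear factor a *leg*, and call those of the last two kinds *difference legs*. Every scalar vertex has at least two difference legs.

By Cauchy's estimates, the coefficients of degree $j$ of any label have total norm at most $C^{j+1}$. For a marked vertex this is multiplied by $\sup|f|$ or $\sup|g|$. The coefficients extend holomorphically to complex base points in a neighbourhood $\mathcal U'$, with the same bounds and vanishing properties. It therefore suffices to bound (5) using only these facts.

Fix a monomial at each vertex. The operator (12) gives a sum over *pairings* $\pi$ of barred legs with unbarred legs. Each pair is an edge and contributes $h$ times a *propagator*. The propagator is the indicator of $s\prec s'$, extended bilinearly to difference legs, times a Kronecker symbol in the coordinate indices. Its absolute value is at most $2$.

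Let $\Omega_\pi(m,\nu)$ be the sum, over all placements in $X_{m,\nu}$, of the product of the propagators. It is a signed sum of polynomials $\Omega_\Gamma$. Put $w(\pi)=\Omega_\pi(0,-1)$. Then $C_k(f,g)$ is a sum of terms

$$\frac1{N_0!}\,(\text{product of Taylor coefficients})\sum_\pi w(\pi).\tag{19}$$

Here $N_0$ is the number of scalar vertices, $N\le2k$, and the number of edges is $\epsilon=k+N_0\le3k$.

Let $c(\pi)$ be the largest number of vertex-disjoint undirected cycles on the scalar vertices. Loops and pairs of parallel edges count as cycles. We use the convention $0^0=1$.

### 6.2 The size of a weight

**Lemma 6.** There is an absolute constant $C$ such that $|w(\pi)|\le C^{\epsilon+N}N^{c(\pi)}$.

*Proof.* **Step 1: levels.** The word $X_{m,\nu}$ has ten types of run. Five occur once, and five occur in every level. A placement gives each unmarked vertex a type and a position in $\{1,\dots,m\}$. For the last five types it also gives a level.

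Consider two vertices joined by an edge, or consecutive among the matrix vertices. Their propagators and their order in the word depend only on $m$, their types, their positions, and the sign of the difference of their levels.

Fix the types and these signs. There are at most $10^N3^{\epsilon+N}$ choices. The corresponding part of $\Omega_\pi$ factors as $O(\nu)Q(m)$. Here $O$ counts the level assignments with the given signs, and $Q$ is the sum over positions.

We have $O(\nu)=\sum\binom\nu j$. The sum runs over the compatible weak orderings of the vertices that have a level, and $j$ is the number of classes. These orderings are the cells of the relatively open convex cone of real level assignments with the given signs. So $O(-1)$ is $\chi$ of this cone, and $|O(-1)|\le1$.

**Step 2: empty links.** Choose levels that realize the signs, so that every unmarked vertex has a fixed run. As in Lemma 3, $Q(0)$ is a sum over patterns of occupied and empty links. Each pattern has the coefficient $\prod_R\binom{-o_R-1}{\eta_R-1}$, which multiplies a sum of products of propagators.

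A run with no vertex contributes the factor $1$. For a run with $j\ge1$ vertices, the absolute values of the coefficients add up to at most

$$\sum_{o=1}^j2^{o+1}4^o\le32^j.$$

Thus the coefficients have total absolute value at most $32^N$. Each product of propagators is at most $2^\epsilon$ in absolute value. It remains to count, for one pattern, the placements with a nonzero product.

**Step 3: positions.** At most $N$ links are occupied. The bundle vertices are strictly ordered, so they can be placed in at most $2^N$ ways.

Write $v\Rightarrow v'$ if $v$ is scalar and one of its difference legs is paired with a leg of $v'$. Suppose $v\Rightarrow v'$ and $v'$ has already been placed. We claim that $v$ has at most six possible positions.

Fix a site $s'$, and let $s$ move through the sites of the run of $v$. The indicators of $s\prec s'$ and of $s'\prec s$ are monotone on the interior sites of the run. So each of them changes across at most three links. The leg of $v'$ involves at most two sites $s'$. The propagator vanishes unless the relevant indicator changes across the link of $v$ for one of them. This proves the claim.

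Let $T$ be a terminal strongly connected component of $\Rightarrow$ that consists of scalar vertices. It has at least $2|T|$ difference legs, and all are paired within $T$. So $T$ spans at least $|T|$ edges and contains an undirected cycle. Hence there are at most $c(\pi)$ such components.

Choose one root in each of them. The roots can be placed in at most $N^{c(\pi)}$ ways. Every other scalar vertex has a $\Rightarrow$-path to a root or to a matrix vertex. Placing these vertices in order of increasing distance gives at most $6^N$ choices. Multiplying all the bounds proves the lemma. ∎

### 6.3 Summing over pairings

**Lemma 7.** For fixed monomials, $\sum_\pi N^{c(\pi)}\le4^N16^\epsilon\,\epsilon!$.

*Proof.* Let $d_v$ be the number of legs of $v$. For each pairing, choose $c(\pi)$ disjoint cycles and orient them. This gives a set $T$ of scalar vertices, a permutation of $T$ with $c(\pi)$ cycles, and an incoming and an outgoing leg at each $v\in T$.

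These data determine $j=|T|$ edges, so they occur in at most $(\epsilon-j)!$ pairings. The sum of $N^{\#\text{cycles}}$ over all permutations of $T$ is

$$N(N+1)\cdots(N+j-1)\le4^Nj!,$$

because $j\le N$. Using $j!\,(\epsilon-j)!\le\epsilon!$, we obtain

$$\sum_\pi N^{c(\pi)}\le4^N\epsilon!\sum_T\prod_{v\in T}d_v^2=4^N\epsilon!\prod_{v\text{ scalar}}(1+d_v^2).$$

Finally, $1+d_v^2\le4^{d_v}$ and $\sum d_v\le2\epsilon$. ∎

By Lemmas 6 and 7, the term (19) is at most $C^k\,\epsilon!/N_0!$ times the product of the norms of its Taylor coefficients. Since $\epsilon=k+N_0$,

$$\frac{\epsilon!}{N_0!}=\binom\epsilon k\,k!\le8^kk!.$$

There are at most $2k+2$ vertices and at most $6k$ legs. The numbers of vertices of each kind, the positions of $f$ and $g$, and the degrees of the monomials can thus be chosen in at most $C^{k+1}$ ways. For each choice, Cauchy's estimates bound the sum over monomials by $C^{k+1}\sup|f|\sup|g|$. This proves the bound on $C_k$.

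For $I_l$, apply (7) to $\delta(\mathcal E^mf_1\cdots f_l\mathcal E^m)$. The word is now a single bracket with $l+1$ runs, and $f_i$ sits at the site between two consecutive runs. There are $l+1$ types and no levels. Steps 2 and 3 and Lemma 7 apply unchanged. This proves Theorem C. ∎

## References

* [BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).
* [BG] L. Boutet de Monvel, V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Princeton, 1981.
* [C1] L. Charles, *Quantization of compact symplectic manifolds*, arXiv:1409.8507.
* [C2] L. Charles, *Analytic Berezin–Toeplitz operators*, arXiv:1912.06819.
* [De] A. Deleporte, *Toeplitz operators with analytic symbols*, arXiv:1812.07202.
* [Dr] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge, 1998.
* [Fe] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Differential Geom. 40 (1994).
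* [Ga] N. L. Gammelgaard, *A universal formula for deformation quantization on Kähler manifolds*, arXiv:1005.2094.
* [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
* [Io] L. Ioos, *On the composition of Berezin–Toeplitz operators on symplectic manifolds*, Math. Z. 290 (2018).
* [K1] A. Karabegov, *On Gammelgaard's formula for a star product with separation of variables*, arXiv:1205.5236.
* [K2] A. Karabegov, *Deformation quantization with separation of variables of an endomorphism bundle*, arXiv:1307.7204.
* [KS] A. Karabegov, M. Schlichenmaier, *Almost Kähler deformation quantization*, arXiv:math/0102169.
* [Kat] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
* [Ko] M. Kontsevich, *Deformation quantization of Poisson manifolds*, arXiv:q-alg/9709040.
* [MM1] X. Ma, G. Marinescu, *Toeplitz operators on symplectic manifolds*, arXiv:0806.2370.
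* [MM2] X. Ma, G. Marinescu, *Berezin–Toeplitz quantization on Kähler manifolds*, J. Reine Angew. Math. 662 (2012).
* [RSV] O. Rouby, J. Sjöstrand, S. Vũ Ngọc, *Analytic Bergman operators in the semiclassical limit*, Duke Math. J. 169 (2020).
* [RT] N. Reshetikhin, L. Takhtajan, *Deformation quantization of Kähler manifolds*, arXiv:math/9907171.
* [St] R. Stanley, *Enumerative Combinatorics*, vol. 1; and *Two poset polytopes*, Discrete Comput. Geom. 1 (1986).
* [X1] H. Xu, *An explicit formula for the Berezin star product*, arXiv:1103.4175.
* [X2] H. Xu, *A closed formula for the asymptotic expansion of the Bergman kernel*, arXiv:1103.3060.
* [X3] H. Xu, *On a formula of Gammelgaard for Berezin–Toeplitz quantization*, arXiv:1204.2259.
* [X4] H. Xu, *Weyl invariant polynomial and deformation quantization on Kähler manifolds*, arXiv:1208.2463.
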